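\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\LL}{\mathbf{L_2}}
\newcommand{\ee}{\mathsf{e}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[On the $\zeta$-function of operators with a regular singularity]
{On the $\zeta$-function of differential operators with a regular singularity: arbitrary coupling and natural boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the $\zeta$-function of an arbitrary self-adjoint extension of an elliptic operator with a regular (conic) singularity. For operators which behave like $-\partial_x^2+A/x^2$, with no restriction on the lowest eigenvalue of $A$, we continue it to the whole plane, locate its singularities, which need not be real, and give a necessary and sufficient condition for it to be meromorphic. For general operators, of any order, we prove an alternative: either the continuation reaches the whole plane, or it ends at a vertical line which is a natural boundary. Every line $\Re s=\sigma\le 0$ occurs in this way, already for positive second order systems on a segment.
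\end{abstract}

\maketitle

\section{Introduction}

One-loop determinants and vacuum energies in Quantum Field Theory are commonly defined through the analytic continuation of the function $\zeta(s)=\sum\lambda^{-s}$, formed with the nonzero eigenvalues of a differential operator \cite{Hawking}. One therefore needs to know how far this continuation goes and which singularities it meets. For a self-adjoint elliptic operator of order $m$ on a closed $n$-dimensional manifold the answer is classical \cite{Seeley}: $\zeta(s)$ is meromorphic, with at most simple poles at $s=(n-j)/m$, $j=0,1,\dots$

\bigskip

In the presence of an inverse square potential the answer depends on the self-adjoint extension. The Friedrichs extension was treated by Br\"uning and Seeley \cite{BS}, and anomalous exponents for other extensions were found in \cite{Mooers,FPW}. Falomir, Muschietti and Pisani \cite{FMP} considered
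\begin{equation}\label{FMPop}
 -\partial_x^2+g(g-1)\,x^{-2}\quad\text{on }(0,1),\qquad \tfrac12<g<\tfrac32 ,
\end{equation}
and obtained poles at $s=-(g-\frac12)k$, $k=1,2,\dots$, together with their residues. Kirsten, Loya and Park showed that for $g=\frac12$ there is in general a logarithmic branch point \cite{KLP1}, correcting an appendix of \cite{FMP}. In \cite{KLP2} they determined the poles and branch points, all of them real, for operators on conic manifolds which are exactly equal to $-\partial_x^2+A/x^2$ near the tip, with $A\ge-\frac14$. Recent work on singular Sturm--Liouville problems \cite{FPS,FS} is likewise restricted to operators bounded from below.

The most general result on the resolvent is due to Gil, Krainer and Mendoza \cite{GKMstat,GKMdyn}. For elliptic cone operators they expand its trace in powers of $\lambda$, with coefficients which are rational functions of $\log\lambda$ and of finitely many oscillating powers $\lambda^{i\beta}$. They note that $\zeta(s)$ may then fail to be meromorphic. When the oscillating powers are absent, as happens for $A\geq-\frac14$, a continuation to a cut plane can be read off from their expansion. When they are present, the expansion does not by itself tell whether $\zeta(s)$ can be continued past the imaginary axis.

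\bigskip

In this article we answer this question for all self-adjoint extensions. There are three results.

First, we treat operators whose leading part at the singularity is $-\partial_x^2+A/x^2$, in any dimension, with variable coefficients and for the whole range of couplings (Theorem \ref{main}). The $\zeta$-function always extends to the plane, with isolated poles and logarithmic branch points. If $A$ has an eigenvalue below $-\frac14$, infinitely many singularities lie on the imaginary axis. The function is meromorphic if and only if no element of the domain has leading behavior $\sqrt x\,\log x$.

Second, for a general self-adjoint elliptic cone operator of any order there are only two possibilities (Theorem \ref{alternative}). Either $\zeta(s)$ extends to the whole plane with singularities of those two kinds, or it does so up to a line $\Re s=\sigma\le0$, and no point of this line can be crossed.

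Third, the latter possibility occurs for every $\sigma\le0$, even for strictly positive second order systems on $(0,1)$ (Theorem \ref{barrier}). So the first result does not extend to all operators with a regular singularity, and the range of $\sigma$ in the second one is optimal.

\medskip

We take the results of \cite{GKMstat,GKMdyn} as our starting point, and we follow \cite{KLP2} in expanding the logarithm of a finite determinant. The main step for the first result is to show that the leading coefficient of this determinant has no zeros in a polydisc. That such a property forces a discrete set of frequencies is the mechanism used by Kurasov and Sarnak \cite{KS} to construct crystalline measures. The second result rests on a lemma asserting that the frequencies of a rational function along a line in a torus are either locally finite or dense. Its proof uses a count of dimensions of the kind introduced by Bernstein \cite{Bernstein}.

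\bigskip

Section \ref{operator} describes the operators and their extensions. Sections \ref{resolvent} and \ref{trace} deal with the resolvent and its trace, and Section \ref{asymptotics} with the expansion of the determinant. The first two theorems are proved in Section \ref{zeta} and the third one in Section \ref{natural}. Two lemmas are proved in the Appendices.

\section{The operator and its self-adjoint extensions}\label{operator}

Let $X$ be a compact $n$-dimensional manifold with boundary $Y$. It carries a Hermitian vector bundle and a smooth positive density, both of product type in a collar $[0,x_0)\times Y$. Scalar products are antilinear in the first argument. We fix a cutoff $\chi\in\mathcal C_0^\infty[0,x_0)$ equal to $1$ near $0$, and write $\kappa_tu(x,y)=u(tx,y)$.

By a \emph{symmetric cone operator} we mean an elliptic differential operator $D$ of order $m\ge1$ in the interior of $X$, symmetric on $\mathcal C_0^\infty$, which in the collar has the form
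\begin{equation}\label{D}
 D=x^{-m}\sum_{k=0}^m a_k(x)\,(x\partial_x)^k .
\end{equation}
Here $a_k(x)$ is a differential operator on $Y$ of order at most $m-k$, smooth up to $x=0$. The principal symbol of $x^mD$, formed with $x\partial_x$ in place of $\partial_x$, is required to remain invertible at $x=0$. The Taylor series of the $a_k$ give $D\sim D_0+D_1+\cdots$, where $D_k\kappa_t=t^{m-k}\kappa_tD_k$. The operator $D_0$ acts on $\R_+\times Y$ and is symmetric.

Let $\E_\rho$ be the space of solutions of $D_0\psi=0$ of \emph{exponent} $\rho$, that is, equal to $x^\rho$ times a polynomial in $\log x$ with smooth coefficients on $Y$. Its elements are said to have \emph{weight} $\Re\rho-\frac{m-1}2$. Put
\[
 \E=\bigoplus_{-1/2<\Re\rho<m-1/2}\E_\rho .
\]
This space is finite dimensional. We use the following facts on the minimal and maximal domains of $D$ in $\LL$; see \cite{Lesch}, \cite[Sections 3 and 4]{GM} and \cite[Section 2]{GKMstat}. (The normalization in these papers differs from ours by a power of $x$.)

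\begin{enumerate}
\item[(i)] $\Dom_{\min}$ consists of those $u\in\Dom_{\max}$ whose derivatives of order at most $m$ with respect to $x\partial_x$ and $\partial_y$ belong, near $Y$, to $x^{m-\varepsilon}\LL$ for all $\varepsilon>0$.
\item[(ii)] There is a linear map $\ee$, taking $\psi\in\E_\rho$ to a finite sum of terms of exponents $\rho+1,\rho+2,\dots$, such that $\psi\mapsto\chi(\psi+\ee\psi)$ induces an isomorphism of $\E$ onto $\Dom_{\max}/\Dom_{\min}$. We take the map constructed in \cite{GKMstat}. For $m=2$ only the term of exponent $\rho+1$ has to be kept, and $D_0\ee\psi=-D_1\psi$.
\item[(iii)] Statement (ii) holds for $D_0$ with $\ee=0$, and the minimal domains of $D$ and $D_0$ agree near $x=0$.
\end{enumerate}

Thus each $u\in\Dom_{\max}$ has a \emph{boundary value} $[u]\in\E$, continuous in the graph norm. For a subspace $L\subset\E$ we denote by $D^L$ and $D_0^L$ the extensions defined by $[u]\in L$. The formula
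\[
 \Omega([u],[v])=(u,Dv)-(Du,v)
\]
defines a nondegenerate form on $\E$, and $D^L$ is self-adjoint exactly when $L$ is Lagrangian, that is, equal to its $\Omega$-orthogonal. Let $\Omega_0$ be the corresponding form for $D_0$.

\begin{lem}\label{green}
{\rm(a)} If $\psi$ has no components of weight less than $a$, and $\psi'$ has none of weight less than $-a$, then $\Omega(\psi,\psi')=\Omega_0(\psi,\psi')$.

{\rm(b)} Vectors of weights $a$ and $a'$ are $\Omega_0$-orthogonal unless $a+a'=0$. Moreover, $t^{1-m}\Omega(\kappa_t\psi,\kappa_t\psi')\to\Omega_0(\psi,\psi')$ as $t\to\infty$, for all $\psi,\psi'\in\E$.
\end{lem}

\noindent{\bf Proof:} The boundary term in Green's formula on $\{x\ge\varepsilon\}$ is $\varepsilon^{1-m}$ times the integral over $Y$ of a sesquilinear expression in derivatives with respect to $x\partial_x$ and $\partial_y$. Its coefficients are smooth in $\varepsilon$ and reduce at $\varepsilon=0$ to those for $D_0$. Under the hypothesis of (a), the boundary term for $D$ and $\psi+\ee\psi$, $\psi'+\ee\psi'$ therefore differs by $O(\varepsilon|\log\varepsilon|^k)$, for some $k$, from the one for $D_0$ and $\psi,\psi'$. This proves (a).

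By homogeneity, $\Omega_0(\kappa_t\psi,\kappa_t\psi')=t^{m-1}\Omega_0(\psi,\psi')$, which gives the orthogonality. For vectors of weights $a,a'$ the limit in (b) follows from (a) if $a+a'\ge0$. Otherwise the left hand side is $O(t^{a+a'}\log^kt)$ and the right hand side is zero. \qed

\subsection*{Operators of Schr\"odinger type}
We say that $D$ is of \emph{Schr\"odinger type} if $m=2$ and
\begin{equation}\label{D0}
 D_0=-\partial_x^2+x^{-2}A ,
\end{equation}
where $A$ is a self-adjoint operator on $Y$ with positive definite principal symbol (a Hermitian matrix if $n=1$). Nothing is assumed about its lowest eigenvalue. After the usual Liouville transformation, this class contains the Laplacian of a metric $dx^2+x^2g_Y(x)$ plus any real potential $x^{-2}V$ with $V$ smooth up to $Y$. It also contains (\ref{FMPop}) for every real value of $g(g-1)$, a regular endpoint being a point of $Y$ at which $A=0$.

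Let $\nu_j^2-\frac14$, $1\le j\le q$, be the eigenvalues of $A$ below $\frac34$, with orthonormal eigenvectors $v_j$. We call $j$ \emph{subcritical} if $0<\nu_j<1$, \emph{critical} if $\nu_j=0$, and \emph{supercritical} if $\nu_j=i\omega_j$ with $\omega_j>0$. The supercritical indices are $1,\dots,p$. A basis of $\E$ is given by
\[
 \phi_j^\pm=x^{\frac12\pm\nu_j}v_j,\qquad\text{except that }\ \phi_j^-=x^{\frac12}\log x\ v_j\ \text{ for critical }j .
\]
The weight of $\phi_j^\pm$ is $\pm\Re\nu_j$. We write $[u]=\sum_j(C_j^+[u]\phi_j^++C_j^-[u]\phi_j^-)$. The form $\Omega_0$ is the Wronskian $(\psi,\partial_x\psi')_Y-(\partial_x\psi,\psi')_Y$. Up to interchange of the arguments, its nonzero values on the basis are, in the three cases respectively,
\begin{equation}\label{wronskians}
 \Omega_0(\phi_j^-,\phi_j^+)=2\nu_j,\qquad
 \Omega_0(\phi_j^-,\phi_j^+)=-1,\qquad
 \Omega_0(\phi_j^\pm,\phi_j^\pm)=\pm2i\omega_j .
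\end{equation}

Given a self-adjoint extension $D^L$, let $W$ be the space of those $v\in\ker(A+\frac14)$ for which some $u$ in its domain satisfies
\begin{equation}\label{W}
 u=x^{\frac12}\log x\ v+O(x^{\frac12})\quad\text{in }\LL(Y),\qquad x\to0 .
\end{equation}
We put $d=\dim W$. By (i) and (ii), $u=[u]+O(x^{1/2})$. Hence (\ref{W}) means that $[u]$ has no components of negative weight and that its logarithmic coefficient is $v$.

\section{The resolvent}\label{resolvent}

We write the spectral parameter as $-z$. Let $\Gamma$ denote a closed sector of opening less than $\pi$ bisected by the positive imaginary axis. The principal symbol of a symmetric cone operator is Hermitian, so it has no eigenvalues in $-\Gamma$. The results of \cite[Theorems 1.1 and 3.1]{GKMstat} and the main theorem of \cite{GKMdyn} then read as follows.

\begin{thm}[Gil, Krainer, Mendoza]\label{GKM}
Suppose that $(D_0^L+z)^{-1}$ exists and has norm $O(|z|^{-1})$ for large $z\in\Gamma$. Then the same holds for $(D^L+z)^{-1}$. If $mN>n$, the $N$-th power of this resolvent is trace class, and
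\begin{equation}\label{GKMexp}
 \Tr(D^L+z)^{-N}\sim\sum_{j\ge0}r_j(z^{i\beta_1},\dots,z^{i\beta_K},\log z)\,z^{\sigma_j-N}.
\end{equation}
The $\beta_k$ are real and the $\sigma_j$ decrease strictly to $-\infty$. Each $r_j$ is a quotient of polynomials whose denominator is bounded away from zero for large $z\in\Gamma$, and $r_j$ is constant if $\sigma_j>0$. If $L$ is invariant under $\kappa_t$, then $\sigma_j=(n-j)/m$ and the $r_j$ are polynomials in $\log z$.
\end{thm}

\begin{lem}\label{ray}
If $D^L$ is self-adjoint, the hypothesis of Theorem \ref{GKM} holds in some sector $\Gamma$ with nonempty interior.
\end{lem}

\noindent{\bf Proof:} By the criterion of \cite{GKMrays} (see also \cite[Section 2]{GKMdyn}), the bound holds on the positive imaginary axis provided that $D_0^{L'}+i$ is invertible for every limit point $L'$ of $\kappa_t^{-1}L$, $t\to\infty$, in the Grassmannian. Such an $L'$ has dimension $\frac12\dim\E$, and $\Omega_0$ vanishes on it by Lemma \ref{green}(b). So $D_0^{L'}$ is self-adjoint and the criterion applies. A Neumann series extends the bound to a small sector. \qed

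\bigskip

For an operator of Schr\"odinger type we also use the extension defined by
\[
 F=\operatorname{span}\{\phi_1^+,\dots,\phi_q^+\}.
\]
It is not self-adjoint if $p>0$, but $F$ is invariant under $\kappa_t$. The operator $D_0^F$ is the direct sum of a nonnegative self-adjoint operator and of the homogeneous operators $H_{i\omega_j}$ of \cite{BDG}. Each of the latter has spectrum $[0,\infty)$ by \cite[Theorem 1.1]{BDG}. By homogeneity, Theorem \ref{GKM} applies to $D^F$, including its last assertion.

\section{The trace of the resolvent}\label{trace}

In this Section and the next one, $D$ is of Schr\"odinger type, $D^L$ is self-adjoint and $z\in\Gamma$ is large. We write the boundary condition as
\[
 \mathcal Bu:=\alpha\,C^+[u]+\beta\,C^-[u]=0 ,
\]
with $q\times q$ matrices $\alpha$ and $\beta$. Since $D^F+z$ is invertible, for each $y\in\C^q$ there is a unique solution $U(z)y\in\Dom_{\max}$ of $(D+z)u=0$ with $C^-[u]=y$. We define
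\[
 M(z)=C^+U(z),\qquad \Delta(z)=\det\mathcal BU(z)=\det(\alpha M(z)+\beta).
\]
The determinant is nonzero because $-z$ is not an eigenvalue of $D^L$.

\begin{lem}\label{krein}
$\Tr\{(D^L+z)^{-1}-(D^F+z)^{-1}\}=\partial_z\log\Delta(z)$.
\end{lem}

\noindent{\bf Proof:} This is the usual consequence of Krein's formula. Let $G=(D^F+z)^{-1}$. The operator $G-U(\mathcal BU)^{-1}\mathcal BG$ is a right inverse of $D+z$ with range in $\ker\mathcal B$, so it is $(D^L+z)^{-1}$. Since $\partial_zU=-GU$, the trace of the difference is $\operatorname{tr}\{(\mathcal BU)^{-1}\mathcal B\,\partial_zU\}$. \qed

\section{Asymptotic expansion for the determinant}\label{asymptotics}

The decaying solution $\sqrt x\,K_{\nu_j}(\sqrt z\,x)\,v_j$ of $(D_0+z)u=0$ has boundary value proportional to $\phi_j^-+\mu_j(z)\phi_j^+$, where \cite{AS}
\begin{equation}\label{mu}
 \mu_j(z)=c_j\,z^{\nu_j},\qquad c_j=-4^{-\nu_j}\frac{\Gamma(1-\nu_j)}{\Gamma(1+\nu_j)},
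\end{equation}
if $\nu_j\ne0$, and $\mu_j(z)=\frac12\log z+\gamma-\log2$ if $\nu_j=0$. Notice that $c_j<0$ for subcritical $j$, while $|c_j|=1$ for supercritical $j$. The next Lemma is proved in Appendix \ref{appM}.

\begin{lem}\label{Mexp}
There are polynomials $M_{ijk}$ such that, as $z\to i\infty$,
\[
 M_{ij}(z)\sim\delta_{ij}\,\mu_j(z)+z^{(\nu_i+\nu_j)/2}\sum_{k\ge1}z^{-k/2}M_{ijk}(\log z).
\]
They vanish if $D=D_0$ near the components of $Y$ on which $v_j$ is supported.
\end{lem}

Let $\Xi\subset[0,\infty)$ be the set of all finite sums of the numbers $0$, $\frac12$ and $\frac12|a-a'|$, where $a,a'$ are weights occurring in $\E$. It is locally finite. We introduce the variables
\[
 \ell=\log z,\qquad w_j=z^{i\omega_j/2}\quad(1\le j\le p).
\]
On the positive imaginary axis, $|w_j|=e^{-\pi\omega_j/4}<1$.

\begin{lem}\label{det}
There are a real number $\eta$ and polynomials $P_\xi$ such that
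\begin{equation}\label{Deltaexp}
 \Delta(z)\sim z^\eta\sum_{\xi\in\Xi}z^{-\xi}P_\xi(\ell,w),\qquad z\to i\infty .
\end{equation}
The polynomial $P_0$ has degree exactly $d$ in $\ell$. Its leading coefficient $P(w)$ has no zeros in the polydisc $|w_1|,\dots,|w_p|<1$. Moreover, $P$ is a polynomial of degree at most one in each $w_j^2$, and it contains the monomial $w_1^2\cdots w_p^2$.
\end{lem}

\noindent{\bf Proof:} We first pass to the leading part of $L$, in the spirit of \cite{GKMdyn}. Let $L_a$ consist of the elements of $L$ with no components of weight less than $a$, and let $\pi_a$ be the projection on weight $a$. Put $L^0=\bigoplus_a\pi_aL_a$. Choose a basis $l_1,\dots,l_q$ of $L$, with $l_i\in L_{a_i}$, such that the $l_i^0=\pi_{a_i}l_i$ form a basis of $L^0$. For $l\in L_a$ and $l'\in L_{-a}$, Lemma \ref{green} gives
\[
 \Omega_0(\pi_al,\pi_{-a}l')=\Omega_0(l,l')=\Omega(l,l')=0 .
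\]
So $L^0$ is Lagrangian for $\Omega_0$. The logarithmic coefficients of its elements form precisely the space $W$.

Up to a nonzero constant factor,
\[
 \Delta=l_1\wedge\dots\wedge l_q\wedge k_1\wedge\dots\wedge k_q,\qquad k_j=\phi_j^-+\sum_iM_{ij}\phi_i^+ .
\]
Apply to all these vectors the map which multiplies weight $a$ by $z^{-a/2}$. It has determinant one. It takes $l_i$ to $z^{-a_i/2}(l_i^0+\cdots)$ and, by Lemma \ref{Mexp}, it takes $k_j$ to $z^{\Re\nu_j/2}(k_j^0+\cdots)$. The dots stand for powers $z^{-\xi}$, $0<\xi\in\Xi$, with coefficients polynomial in $\ell$ and $w$. The vector $k_j^0$ equals
\[
 \phi_j^-+c_j\phi_j^+,\qquad \phi_j^-+(\tfrac\ell2+\gamma-\log2)\,\phi_j^+,\qquad \phi_j^-+c_jw_j^2\,\phi_j^+
\]
in the subcritical, critical and supercritical cases. This proves (\ref{Deltaexp}), with $P_0$ a nonzero multiple of $\bigwedge l_i^0\wedge\bigwedge k_j^0$.

We may choose the critical $v_j$ so that each lies in $W$ or is orthogonal to $W$. If $v_j\perp W$, then $\phi_j^+$ is $\Omega_0$-orthogonal to $L^0$, hence belongs to $L^0$, and can be dropped from $k_j^0$. Therefore $P_0$ has degree at most $d$ in $\ell$. Its coefficient $P(w)$ of $\ell^d$ is a nonzero multiple of $\bigwedge l_i^0\wedge\bigwedge k_j'$, where $k_j'=k_j^0$ for noncritical $j$, while for critical $j$
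\[
 k_j'=\phi_j^+\ \text{ if }v_j\in W,\qquad k_j'=\phi_j^-\ \text{ if }v_j\perp W .
\]

Suppose that all $|w_j|<1$ and that $\psi=\sum y_jk_j'\in L^0$. We must show that $y=0$. The parts $\psi_-,\psi_0,\psi_+$ of negative, zero and positive weight all lie in $L^0$. By (\ref{wronskians}),
\[
 0=\Omega_0(\psi_-,\psi_+)=\sum_{j\ \rm subcritical}2\nu_jc_j|y_j|^2 ,
\]
so the subcritical $y_j$ vanish. The logarithmic coefficient of $\psi$ lies in $W$ and is orthogonal to $W$, so it vanishes too. Next,
\[
 0=\Omega_0(\psi_0,\psi_0)=-2i\sum_{j=1}^p\omega_j\,(1-|w_j|^4)\,|y_j|^2 ,
\]
so the supercritical $y_j$ vanish. We are left with $\psi=x^{1/2}v$, $v\in W$. Pairing it with an element of $L^0$ whose logarithmic coefficient is $v$, we get $v=0$. Thus $P(w)\ne0$.

The coefficient of $w_1^2\cdots w_p^2$ is obtained by replacing each supercritical $k_j'$ by $c_j\phi_j^+$. The same argument shows that it is nonzero, since now $\Omega_0(\psi_0,\psi_0)=2i\sum\omega_j|y_j|^2$. \qed

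\section{The $\zeta$-function}\label{zeta}

Let $D^L$ be a self-adjoint extension of a symmetric cone operator. By Section \ref{resolvent}, its spectrum is discrete and
\[
 \zeta_L(s)=\sum_{\lambda\ne0}\lambda^{-s}
\]
converges for large $\Re s$. We take $\arg\lambda=\pi$ for negative eigenvalues; the choice $-\pi$ gives $\overline{\zeta_L(\bar s)}$.

Let $N$ be the least integer greater than $n/m$. Represent $\lambda^{-s}$ by Cauchy's formula, on a contour surrounding the negative imaginary axis and the origin, and integrate by parts $N-1$ times. The bounded part of the contour contributes an entire function $h(s)$, and the two sides of the cut give
\begin{equation}\label{rep}
 \zeta_L(s)\prod_{k=1}^{N-1}\Big(1-\frac sk\Big)=h(s)+\frac{\sin\pi s}{\pi}\int_{z_0}^{i\infty}z^{N-1-s}\,\Tr(D^L+z)^{-N}\,dz .
\end{equation}
Here $z_0$ is any point of the positive imaginary axis.

We say that $\zeta_L$ has \emph{isolated singularities} in $\Re s>\sigma$ if, for all $\sigma'>\sigma$ and $T>0$, there are finitely many points $s_k$ and entire functions $g_k$ such that
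\[
 \zeta_L(s)-\sum_kg_k(s)\log(s-s_k)
\]
extends meromorphically to $\{\Re s>\sigma',\ |\Im s|<T\}$. The line $\Re s=\sigma$ is a \emph{natural boundary} if no branch of $\zeta_L$ extends holomorphically across any of its points.

\subsection{A class of Laplace transforms}
Call a function of large real $t$ \emph{admissible} if, for some $J$ and $R$,
\[
 f(t)=\sum_{\tau\in\Lambda}e^{i\tau t}f_\tau(t),\qquad f_\tau(t)=\sum_{j\ge-J}f_{\tau j}\,t^{-j}\not\equiv0,\qquad\sum_{\tau,j}|f_{\tau j}|R^{-j}<\infty .
\]
The countable set $\Lambda\subset\R$ is its \emph{set of frequencies}. For $t_0>R$ and $\Re s>0$ put $I(s)=\int_{t_0}^\infty e^{-st}f(t)\,dt$.

\begin{lem}\label{laplace}
{\rm(a)} If $\Lambda$ is locally finite then, for every $T$, $I(s)$ differs from
\[
 \sum_{|\tau|<T}\Big\{\sum_{j\le0}\frac{|j|!\,f_{\tau j}}{(s-i\tau)^{1-j}}-\log(s-i\tau)\sum_{j\ge1}\frac{f_{\tau j}\,(i\tau-s)^{j-1}}{(j-1)!}\Big\}
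\]
by a function holomorphic in the strip $|\Im s|<T$.

{\rm(b)} If $\Lambda$ is dense in $\R$, the imaginary axis is a natural boundary for $I(s)$.
\end{lem}

\noindent{\bf Proof:} Fix an interval $(a,b)$. The part of $f$ with frequencies $\tau\ge b$ is holomorphic in the quadrant $\Re t\ge t_0$, $\Im t\ge0$, and is bounded there by $C|t|^Je^{-b\Im t}$. Turning the path of integration to $t_0+i\R_+$ continues its transform to the half plane $\Im s<b$. In the same way, the transform of the part with $\tau\le a$ continues to $\Im s>a$. So only the frequencies in $(a,b)$ produce singularities in the strip $a<\Im s<b$, and we may discard all the others.

In (a) we are left with finitely many $\tau$, and we integrate term by term. The terms with $j\le0$ are elementary. For $j\ge1$, the series for the exponential integral \cite[5.1.12]{AS} gives
\[
 \int_{t_0}^\infty e^{-st}t^{-j}dt=-\frac{(-s)^{j-1}}{(j-1)!}\log s+h_j(s),
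\]
where $h_j$ is entire and is $O(t_0^{-j})$ on compact sets. The sums over $j$ converge because $t_0>R$.

In (b), let $j$ be the least index such that $f_{\tau j}\ne0$ for some $\tau\in(a,b)$. Fix such a $\tau$ and put $k=\max(j,0)$. Then
\[
 t^kf(t)=t^{k-j}\Big(\sum_{\tau'}f_{\tau'j}\,e^{i\tau't}+O(t^{-1})\Big).
\]
By dominated convergence,
\[
 \lim_{\varepsilon\to0^+}\varepsilon^{k-j+1}(-1)^kI^{(k)}(\varepsilon+i\tau)=(k-j)!\,f_{\tau j}\ne0 .
\]
So every segment of the imaginary axis contains a singular point. \qed

\subsection{Operators of Schr\"odinger type}
We keep the notation of Section \ref{asymptotics}. Since $P$ has no zeros in the polydisc, the Taylor series of $\log P$ gives, for $z$ on the positive imaginary axis, an absolutely convergent expansion
\begin{equation}\label{logP}
 \log P(w)=\sum_{\tau\ge0}b_\tau\,z^{i\tau},\qquad\tau\in\N_0\,\omega_1+\dots+\N_0\,\omega_p .
\end{equation}

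\begin{thm}\label{main}
Let $D^L$ be any self-adjoint extension of an operator of Schr\"odinger type.

{\rm(a)} The function $\zeta_L$ has isolated singularities in the whole plane. They belong to the locally finite set
\[
 \Big\{\frac{n-j}2:\ j\in\N_0\Big\}\ \cup\ \Big\{-\xi+\frac i2\,k\cdot\omega:\ \xi\in\Xi,\ k\in\N_0^p\Big\}.
\]

{\rm(b)} It is meromorphic in $\C$ if and only if $d=0$. The coefficient of $\log s$ at the origin is $-d\,s+O(s^2)$.

{\rm(c)} For $\tau>0$,
\begin{equation}\label{residue}
 \lim_{s\to i\tau,\ \Re s>0}(s-i\tau)\,\zeta_L(s)=-\frac{\tau\sinh\pi\tau}{\pi}\,b_\tau .
\end{equation}
If $A$ has an eigenvalue below $-\frac14$, infinitely many of these limits are nonzero. Otherwise all the singularities are real.
\end{thm}

\noindent{\bf Proof:} By Lemma \ref{krein},
\[
 \Tr(D^L+z)^{-N}=\Tr(D^F+z)^{-N}+\frac{(-1)^{N-1}}{(N-1)!}\,\partial_z^N\log\Delta .
\]
We insert this in (\ref{rep}) and integrate the last term by parts $N$ times. For large $\Re s$ there is no contribution from infinity, because each derivative of $\log\Delta$ is the trace of an operator of bounded rank and norm. We obtain
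\begin{equation}\label{zetadet}
 \zeta_L(s)=Z(s)+\frac{s\sin\pi s}{\pi}\int_{z_0}^{i\infty}z^{-s-1}\log\Delta(z)\,dz .
\end{equation}
By Theorem \ref{GKM} for $D^F$, the function $Z$ is meromorphic, with poles only at points $(n-j)/2$.

Fix $r<1$ larger than all the $e^{-\pi\omega_j/4}$. By Lemma \ref{det}, $\ell^{-d}P_0=P(w)+O(1/\ell)$ is holomorphic and nonzero as a function of $(1/\ell,w)$, for $1/\ell$ near $0$ and $|w_j|\le r$. Taking the logarithm of (\ref{Deltaexp}) we get
\begin{equation}\label{logDelta}
 \log\Delta\sim\eta\,\ell+d\log\ell+\sum_{\xi\in\Xi}z^{-\xi}\,\Phi_\xi(\ell,w).
\end{equation}
Here $\Phi_0=\log(\ell^{-d}P_0)$, and every other $\Phi_\xi$ is a polynomial in finitely many quotients $P_{\xi'}/P_0$. So each $\Phi_\xi$ is a power of $\ell$ times a convergent power series in $1/\ell$ and $w$. On setting $z=ie^t$ it becomes an admissible function of $t$, with frequencies among the numbers $\frac12k\cdot\omega$, $k\in\N_0^p$. This set is locally finite, since all the $\omega_j$ are positive.

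Now subtract a partial sum of (\ref{logDelta}) in (\ref{zetadet}). The remainder contributes a function holomorphic in as large a right half plane as we wish. Lemma \ref{laplace}(a) applies to all the subtracted terms except $d\log\ell$. After an integration by parts, that term contributes $-d\,\frac{\sin\pi s}\pi\log s$ plus an entire function. This proves (a).

Any other contribution to the coefficient of $\log s$ carries the factor $s\sin\pi s$. So this coefficient is $-d\,s+O(s^2)$, and the origin is a branch point if $d>0$. If $d=0$, then $P_0=P(w)$ and every $\Phi_\xi$ is a polynomial in $\ell$. Lemma \ref{laplace}(a) then produces no logarithms. This proves (b).

Since $\Phi_0=\log P(w)+O(1/\ell)$, the same Lemma gives (\ref{residue}). Suppose that $p>0$ and that the sum (\ref{logP}) is finite. Then $\partial_\ell P=P\,\partial_\ell\log P$, with $w_j=e^{i\omega_j\ell/2}$, is an identity between finite exponential sums. By Lemma \ref{det}, the highest frequency of both $P$ and $\partial_\ell P$ is $\omega_1+\dots+\omega_p$. But $\partial_\ell\log P$ is nonzero and has only positive frequencies, so the right hand side has a higher one. This contradiction, together with (a) for $p=0$, proves (c). \qed

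\bigskip

For example, consider (\ref{FMPop}) with $g=\frac12+\nu$, $\nu\neq0$, and the conditions $u(1)=0$, $\alpha C^++\beta C^-=0$, $\alpha\beta\ne0$. Then $\Delta\sim\beta(1-z^\nu/\varrho)$ to all orders, where
\[
 \varrho=\frac\beta\alpha\,\frac{4^\nu\,\Gamma(1+\nu)}{\Gamma(1-\nu)} .
\]
For $0<\nu<1$, the last term in (\ref{zetadet}) has residue $-\frac\nu\pi\varrho^k\sin(\pi\nu k)$ at $s=-\nu k$, which is the result of \cite{FMP}. For $\nu=i\omega$, self-adjointness means $|\alpha|=|\beta|$. The function $\zeta_L$ is again meromorphic, and its nonreal poles are $s=ik\omega$, $k=1,2,\dots$, with
\[
 \operatorname{Res}\zeta_L(s)\big|_{s=ik\omega}=\frac\omega\pi\,\varrho^{-k}\sinh(\pi\omega k).
\]

The poles can also fill a two-dimensional array. Take two such equations, with $\nu_1=i\omega$ and $\nu_2=\nu\in(0,1)$, coupled by
\[
 C_2^-=C_1^--C_1^+,\qquad C_2^+=\frac{i\omega}{2\nu}\,(C_1^-+C_1^+).
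\]
This condition is self-adjoint by (\ref{wronskians}). Up to a constant,
\[
 \log\Delta\sim\log\mu_2+\log(1-\mu_1)-\sum_{j\ge1}\frac1j\Big(\frac{i\omega}{2\nu\mu_2}\Big)^j\Big(\frac{1+\mu_1}{1-\mu_1}\Big)^j .
\]
The last factor has positive Taylor coefficients in $\mu_1$. Hence every point $-j\nu+ik\omega$, with $j\ge0$ and $k\ge1$, is a pole.

\subsection{General cone operators}
In general the coefficients in (\ref{GKMexp}) are regular only near a torus, and not in a polydisc. The following Lemma, proved in Appendix \ref{appfreq}, takes the place of Lemma \ref{det}. Let $\mathbb T^p$ denote the torus $|w_1|=\dots=|w_p|=1$.

\begin{lem}\label{freq}
Let $c(k)$, $k\in\Z^p$, be the Fourier coefficients of a quotient of Laurent polynomials whose denominator has no zeros on $\mathbb T^p$. Let $\omega\in\R^p$ have rationally independent components. Then the set $\{k\cdot\omega:\ c(k)\ne0\}$ is either locally finite or dense in $\R$.
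\end{lem}

\begin{thm}\label{alternative}
Let $D^L$ be any self-adjoint extension of a symmetric cone operator, of any order. There is $\sigma\in[-\infty,0]$ such that $\zeta_L$ has isolated singularities in $\Re s>\sigma$ and, if $\sigma>-\infty$, the line $\Re s=\sigma$ is a natural boundary.
\end{thm}

\noindent{\bf Proof:} By Lemma \ref{ray}, the expansion (\ref{GKMexp}) holds. Let now $\omega_1,\dots,\omega_p$ be a basis of the additive group generated by the $\beta_k$, and put $z=ie^t$. A coefficient $r_j$ takes the form
\[
 f(t)=Q_1(e^{i\omega t},t)\big/Q(e^{i\omega t},t),
\]
where $Q_1(w,t)$ and $Q(w,t)$ are Laurent polynomials in $w$ and polynomials in $t$. The denominator has no zeros for $\Re t$ large and $|\Im t|$ small.

Let $Q_0(w)\,t^J$ be the leading term of $Q$ in $t$. We claim that $Q_0$ has no zeros on $\mathbb T^p$. Given $w\in\mathbb T^p$, Kronecker's theorem provides real $t_k\to\infty$ with $e^{i\omega t_k}\to w$. On a small disc about $t=0$, the zero-free functions $t_k^{-J}Q(e^{i\omega(t_k+t)},t_k+t)$ converge uniformly to $Q_0(we^{i\omega t})$. This limit is not identically zero, because different monomials have different frequencies. By Hurwitz's theorem, $Q_0(w)\ne0$.

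So $Q_1/Q$ is a power of $t$ times a function of $(w,1/t)$ holomorphic near $\mathbb T^p\times\{0\}$. It follows that $f$ is admissible, $f_{k\cdot\omega}(t)$ being the $k$-th Fourier coefficient of $(Q_1/Q)(\cdot,t)$. Choose a large real $t_*$ at which none of the countably many nonzero analytic functions $f_\tau$ vanishes. Lemma \ref{freq}, applied to $(Q_1/Q)(\cdot,t_*)$, shows that the set of frequencies of $f$ is locally finite or dense.

The $j$-th term of (\ref{GKMexp}) contributes $e^{i\pi(\sigma_j-s)/2}I(s-\sigma_j)$ to the integral in (\ref{rep}). The remainder after this term contributes a function holomorphic for $\Re s>\sigma_{j+1}$. If all the sets of frequencies are locally finite, Lemma \ref{laplace}(a) gives the assertion with $\sigma=-\infty$.

Otherwise let $j$ be the first index with a dense set, and put $\sigma=\sigma_j$. Then $\sigma\le0$, since $r_j$ is not constant. The preceding terms give isolated singularities, and all their branches are holomorphic near the line $\Re s=\sigma$. So is the contribution of the remainder. The $j$-th term is holomorphic to the right of this line and, by Lemma \ref{laplace}(b), cannot be continued across it. The other factors in (\ref{rep}) have only isolated zeros, so the same is true of $\zeta_L$. \qed

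\section{Operators with a natural boundary}\label{natural}

For a constant square matrix $\mathsf N$, consider on $(0,1)$ the symmetric cone operator
\begin{equation}\label{DN}
 D=\Big(-\partial_x+\frac{\mathsf N^*}x\Big)\Big(\partial_x+\frac{\mathsf N}x\Big)
 =-\partial_x^2+\frac{\mathsf N^*-\mathsf N}x\,\partial_x+\frac{\mathsf N^*\mathsf N+\mathsf N}{x^2}.
\end{equation}
It is of Schr\"odinger type exactly when the first order term vanishes.

\begin{thm}\label{barrier}
For every real $\sigma\le0$, there is an operator (\ref{DN}) with a strictly positive self-adjoint extension whose $\zeta$-function is meromorphic for $\Re s>\sigma$ and has the line $\Re s=\sigma$ as a natural boundary.
\end{thm}

\noindent{\bf Proof:} \emph{The extension.} Let $\mathsf N=\nu-\frac12+iB$, where $0<\nu<1$ and $B$ is diagonalizable with real eigenvalues. The matrices $x^{\pm iB}$ are then bounded on $\R_+$. Writing $u=x^{-\mathsf N}f$, we have
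\[
 \mathfrak q_z[u]:=\Big\|\Big(\partial_x+\frac{\mathsf N}x\Big)u\Big\|^2+z\|u\|^2=\int_0^1x^{1-2\nu}\big(|x^{-iB}f'|^2+z|x^{-iB}f|^2\big)dx .
\]
We always impose $f(1)=0$. Since $x^{\pm(1-2\nu)}$ are integrable, $f(0)$ exists when $\mathfrak q_0[u]$ is finite, and $|f(0)|^2+\|u\|^2\le C\mathfrak q_0[u]$. The condition $f(0)=0$ defines the form domain of the Friedrichs extension $H_0$. Its space of boundary values is invariant under $\kappa_t$ \cite[Section 2]{GKMstat}, so its $\zeta$-function is meromorphic by Theorem \ref{GKM}.

Given independent vectors $v_1,\dots,v_K$ and a small Hermitian $K\times K$ matrix $\Theta$, consider the form $\mathfrak q_0[u]+(y,\Theta y)$ on the functions with $f(0)=\sum y_jv_j$, $y\in\C^K$. It is closed and strictly positive, and it defines a self-adjoint extension $H$ of $D$.

For $z\ge0$, let $U(z)y$ minimize $\mathfrak q_z$ for given $y$, and let $(y,E(z)y)$ be the minimum. The minimizers are $\mathfrak q_z$-orthogonal to the form domain of $H_0$. Hence
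\[
 (H+z)^{-1}-(H_0+z)^{-1}=U(E+\Theta)^{-1}U^*,\qquad \partial_zE=U^*U .
\]
The trace of this difference is $\partial_z\log\Delta$, where now $\Delta=\det(E+\Theta)$. Using $\lambda^{-s}=\frac{\sin\pi s}\pi\int_0^\infty z^{-s}(\lambda+z)^{-1}dz$ for $\frac12<\Re s<1$, we find that $\zeta_H(s)$ differs from
\begin{equation}\label{zetaH}
 \frac{s\sin\pi s}\pi\int_0^\infty e^{-st}\log\Delta(e^t)\,dt
\end{equation}
by a function meromorphic in $\Re s<1$.

\medskip
\emph{One block.} Let $K=1$ and $v_1=v$. Denote by $\mathcal C(v)$ the minimum of
\[
 \int_0^\infty x^{1-2\nu}\big(|x^{-iB}f'|^2+|x^{-iB}f|^2\big)\,dx,\qquad f(0)=v .
\]
This is a positive definite Hermitian form in $v$. For the minimizer, let $T(x)$ be the part of the integral over $(x,\infty)$. The Euler equation gives
\[
 T(x)=-x^{1-2\nu}\,\Re(x^{-iB}f,x^{-iB}f')\le-\tfrac12T'(x),
\]
so $T(x)\le T(0)e^{-2x}$. Rescale $(0,1)$ to $(0,\sqrt z)$. Extension by zero gives a lower bound for $E(z)$, and cutting off the minimizer on $(\sqrt z-1,\sqrt z)$ gives an upper bound. The result is
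\begin{equation}\label{Eexp}
 E(z)=z^\nu\big\{\mathcal C(z^{iB/2}v)+O(e^{-2\sqrt z})\big\}.
\end{equation}

For the scalar block $B=0$ the leading coefficient is a positive constant. Consider next, for real $b$ and $\varepsilon$,
\[
 B=S\begin{pmatrix}0&0\\0&b\end{pmatrix}S^{-1},\qquad
 S=\begin{pmatrix}1&\varepsilon\\0&1\end{pmatrix},\qquad
 v=S\begin{pmatrix}1\\1\end{pmatrix}.
\]
With $w=z^{ib/2}$, the leading coefficient has the form $P(w)=c_0+2\Re(c_1w)$, where $c_0>2|c_1|$. If $f=S\tilde f$, then $|x^{-iB}f|^2=|\tilde f_1+\varepsilon x^{-ib}\tilde f_2|^2+|\tilde f_2|^2$. Let $\varphi$ be the scalar minimizer with $\varphi(0)=1$. The first variation of the minimum with respect to $\varepsilon$ gives
\[
 c_1=\varepsilon\int_0^\infty x^{1-2\nu-ib}(\varphi'^2+\varphi^2)\,dx+O(\varepsilon^2).
\]
The integral is continuous in $b$ and positive at $b=0$. So we can fix two blocks, with small $b_1,b_2$ of irrational ratio and small $\varepsilon\ne0$, for which $c_1\ne0$. Call their leading coefficients $P_1(w_1)$ and $P_2(w_2)$.

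After a rotation of the variables, $P_j=c_{0j}-|c_{1j}|(w_j+w_j^{-1})$. We expand the functions
\begin{equation}\label{two}
 -\log(P_1+P_2)\qquad\text{and}\qquad\frac1{P_1P_2}
\end{equation}
in powers of $w_1+w_1^{-1}$ and $w_2+w_2^{-1}$. All the nonconstant terms have positive coefficients. So every Fourier coefficient with index $k\in\Z^2\setminus\{0\}$ is nonzero. As functions of $t=\log z$, both are admissible with dense sets of frequencies.

\medskip
\emph{The case $\sigma=0$.} Take for $B$ the direct sum of the two blocks. Let $K=1$ and $\Theta=0$, and let $v_1$ be the direct sum of their two vectors. Then
\[
 \log\Delta=\nu t+\log(P_1+P_2)+O(e^{-2\sqrt z}),
\]
and the assertion follows from (\ref{zetaH}) and Lemma \ref{laplace}(b).

\medskip
\emph{The case $\sigma<0$.} Choose $K\ge2$ and $\nu\in(0,1)$ with $\sigma=-2\nu(K-1)$. Take for $B$ a direct sum of $K$ blocks: the two above in the first and last places, and scalar zero blocks in between. Let $v_j$ be the vector of the $j$-th block, so that $E$ is diagonal. Let $\Theta$ be a small nonzero multiple of the adjacency matrix of the path $1,2,\dots,K$. For large $z$,
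\[
 \log\Delta=\sum_j\log E_{jj}-\sum_{k\ge1}\frac{(-1)^k}k\operatorname{tr}(E^{-1}\Theta)^k .
\]
The $k$-th trace is a sum over the closed walks of length $k$ on the path. By (\ref{Eexp}) it is $z^{-\nu k}$ times an admissible function, up to an exponentially small error.

The terms $\log E_{jj}$, and the walks which do not visit both ends, have frequencies in the locally finite set $\frac12b_1\Z\cup\frac12b_2\Z$. They contain no negative powers of $t$, so they only produce poles. Walks visiting both ends first appear for $k=2(K-1)$, and together they contribute a nonzero multiple of $z^\sigma/(P_1P_2)$. The assertion follows from Lemma \ref{laplace} and the properties of (\ref{two}). \qed

\appendix

\section{The expansion of the matrix $M(z)$}\label{appM}

Here we prove Lemma \ref{Mexp}. Let $\mathcal S$ be the space of sections $V$ on $\R_+\times Y$ such that $x^a(x\partial_x)^bA^cV\in\LL$ for all $a,b,c\in\N_0$. Since $A$ is elliptic, $D_1$ maps $x\mathcal S$ into $\mathcal S$, and $D_k$ preserves $\mathcal S$ for $k\ge2$. Put $\mathcal S_0=x\mathcal S\cap\Dom_{\min}(D_0)$ and $G_0=(D_0^F+i)^{-1}$. We first check that
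\begin{equation}\label{mapping}
 G_0\,\mathcal S\subset\chi F+\mathcal S_0 .
\end{equation}

Let $V=G_0f$, and let $\vartheta(x)$ vanish for $x\le1$ and be bounded together with its derivatives. Then $\vartheta V=G_0(\vartheta f-2\vartheta'\partial_xV-\vartheta''V)$. Since $A$ is bounded below, we also have $\|\partial_x(\vartheta V)\|\le C(\|\vartheta V\|+\|D_0\vartheta V\|)$. Taking for $\vartheta$ truncations of $x^a$, we see by induction on $a$ that $G_0$ preserves $\bigcap_a(1+x)^{-a}\LL$.

Next, $G_0$ commutes with $A$, and $\kappa_tG_0=t^2(D_0^F+it^2)^{-1}\kappa_t$. For $f\in\mathcal S$ we can differentiate this identity in the graph norm at $t=1$. It shows that $(x\partial_x)^bA^cV$ is a linear combination of terms $G_0^k(x\partial_x)^{b'}A^cf$ with $k\ge1$. So these sections lie in the domain of $D_0^F$, and $V\in\mathcal S$. The boundary value commutes with $\kappa_t$ and $A$. Therefore $(x\partial_x)^bA^c(V-\chi[V])$ belongs to $\Dom_{\min}(D_0)$, which near $x=0$ is contained in $x\LL$. This proves (\ref{mapping}).

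\bigskip

Now put $z=ih^{-2}$ and $\kappa=\kappa_{1/h}$, so that
\[
 h^2\kappa^{-1}(D+z)\kappa\sim D_0+i+\sum_{k\ge1}h^kD_k .
\]
For $V\in\chi\E+\mathcal S_0$ with $[V]=\psi$, define $J_hV=V+h\chi\ee\psi$. Then
\begin{equation}\label{formal}
 h^2\kappa^{-1}(D+z)\kappa\,J_hV\sim(D_0+i)V+\sum_{k\ge1}h^kT_kV,
\end{equation}
where
\[
 T_1V=(D_0+i)\chi\ee\psi+D_1V,\qquad T_kV=D_kV+D_{k-1}\chi\ee\psi\quad(k\ge2).
\]
All the $T_kV$ belong to $\mathcal S$; for $k=1$ this follows from $D_0\ee\psi+D_1\psi=0$. By Taylor's formula, the error in (\ref{formal}) after the term $k=N\ge2$ is $O(h^{N+1})$ in $\LL$, on the region where $hx\in\operatorname{supp}\chi$.

Fix $j$ and, using (\ref{mapping}), define
\[
 V_0=\chi\phi_j^--G_0(D_0+i)\chi\phi_j^-,\qquad V_k=-G_0\sum_{l=1}^kT_lV_{k-l}.
\]
Then $V_0$ is the decaying Bessel solution, with $[V_0]=\phi_j^-+\mu_j(i)\phi_j^+$, and $[V_k]\in F$ for $k\ge1$. The section
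\[
 u_N=\chi\,\kappa\sum_{k=0}^Nh^kJ_hV_k
\]
belongs to $\Dom_{\max}$ and satisfies $\|(D+z)u_N\|=O(h^{N-1})$. Indeed, the terms with derivatives of the outer cutoff are $O(h^\infty)$, since $V_k\in\mathcal S$. The exact solution
\[
 u=u_N-(D^F+z)^{-1}(D+z)u_N
\]
differs from $u_N$ by $O(h^{N-1})$ in the graph norm. So $[u]-[u_N]$ is an element of $F$ of that order.

It remains to compute $[u_N]$. The parts in $\mathcal S_0$ do not contribute. For $\psi\in\E_\rho$ we have
\[
 \kappa(\psi+h\ee\psi)=\kappa\psi+\ee\kappa\psi+h\kappa\delta,\qquad\delta=\ee\psi-h^{-1}\kappa^{-1}\ee\kappa\psi .
\]
Here $\delta$ has exponent $\rho+1$ and is a polynomial in $\log h$. By the homogeneity of $D_0$ and $D_1$, it satisfies $D_0\delta=0$. If $\Re\rho+1\ge\frac32$, then $\chi\kappa\delta\in\Dom_{\min}$ by (i). Otherwise $\frac12<\Re\rho+1<\frac32$, so $\delta\in F$; in this case $\chi\ee\kappa\delta\in\Dom_{\min}$, and hence $[\chi\kappa\delta]=\kappa\delta$. Consequently
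\[
 [u]=\kappa\Big(\phi_j^-+\mu_j(i)\phi_j^++\sum_{k=1}^Nh^k\psi_k(\log h)\Big)+O(h^{N-1}),
\]
where the $\psi_k$ are polynomials with values in $F$, independent of $N$, and the error also lies in $F$.

Finally we multiply by $h^{1/2-\nu_j}$. The first two terms become $\phi_j^-+\mu_j(z)\phi_j^+$, while $h^{1/2-\nu_j}\kappa\phi_i^+=h^{-\nu_i-\nu_j}\phi_i^+$. Since $N$ is arbitrary, this is the stated expansion of the $j$-th column of $M(z)$. Where $D=D_0$, the maps $\ee$ and $T_k$ vanish, and so do all the corrections. \qed

\section{The frequencies of a rational function}\label{appfreq}

Here we prove Lemma \ref{freq}. We may suppose that $p\ge2$ and that the set of frequencies misses an open interval. We have to show that
\[
 S(I)=\{k\in\Z^p:\ c(k)\ne0,\ k\cdot\omega\in I\}
\]
is finite for every bounded open interval $I$. Let $\mathcal Z(I)$ be the Zariski closure of $S(I)$ in $\C^p$.

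We use two counts. For an integer $R$, let $\mathcal V_R$ be the span of the sequences $k\mapsto(Pc)(k-j)$, where $P$ is a polynomial of degree at most $R$ and $j\in\Z^p$, $|j|\le R$. If the given function is $Q_1/Q$, these are the Fourier coefficients of $w^jP(w\partial_w)(Q_1/Q)$. Each such function is $Q^{-R-1}$ times a Laurent polynomial with exponents of size $O(R)$. Hence
\begin{equation}\label{bernstein}
 \dim\mathcal V_R\le CR^p .
\end{equation}
On the other hand, let $\mathcal J(R,\delta)$ be the set of $j\in\Z^p$ with $|j|\le R$ and $0\le j\cdot\omega<\delta$. The numbers $(j_1\omega_1+\dots+j_{p-1}\omega_{p-1})/\omega_p$ are equidistributed modulo one. So there is $C'>0$, depending only on $\omega$, such that for each $\delta>0$ and all large $R$
\begin{equation}\label{weyl}
 \#\mathcal J(R,\delta)\ge C'\delta R^{p-1}.
\end{equation}

\bigskip

\emph{Step 1: $\dim\mathcal Z(I)\le1$ for every bounded $I$.} Let $\mathcal T$ be the set of those $t\in\R$ such that $\dim\mathcal Z(I)\ge2$ for every open interval $I\ni t$. By compactness, it suffices to show that $\mathcal T$ is empty. It is closed and misses an interval. If it is not empty then, replacing $\omega$ by $-\omega$ if necessary, we find $t\in\mathcal T$ and $\delta>0$ such that $(t-\delta,t)$ does not meet $\mathcal T$.

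Descending chains of algebraic sets stabilize, so $\mathcal Z(I)$ is the same for all small intervals $I\ni t$. Let $Z$ be one of its irreducible components of dimension at least two. Two of the coordinates are algebraically independent on $Z$. Let $\mathcal P_R$ be the space of polynomials of degree at most $R$ in these two coordinates. Its dimension is at least $R^2/2$.

Suppose that
\[
 \sum_{j\in\mathcal J(R,\delta)}(P_jc)(k-j)=0\quad\text{for all }k,
\]
with $P_j\in\mathcal P_R$ not all zero. Among the $j$ with $P_j\ne0$, let $j_0$ be the one with least $j\cdot\omega$. Then
\[
 P_{j_0}(k)\,c(k)=-\sum_{j\ne j_0}(P_jc)(k+j_0-j).
\]
For each term on the right with $P_j\neq0$, the number $t+(j_0-j)\cdot\omega$ lies in $(t-\delta,t)$, hence outside $\mathcal T$. So, for $k\cdot\omega$ in a small interval $I\ni t$, the right hand side vanishes outside an algebraic set of dimension at most one. Then $\mathcal Z(I)$ is contained in the union of that set and the zero set of $P_{j_0}$. This forces $P_{j_0}$ to vanish on $Z$, which is impossible.

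There is therefore no such relation, and (\ref{weyl}) gives $\dim\mathcal V_R\ge\frac12C'\delta R^{p+1}$ for large $R$. This contradicts (\ref{bernstein}).

\bigskip

\emph{Step 2: $S(I)$ is finite.} Otherwise, by Step 1, an irreducible curve $Z$ contains an infinite subset $S_0$ of $S(I)$. This curve is not a line. Indeed, the lattice points of a line form an arithmetic progression, and only finitely many of them have $k\cdot\omega\in I$. It follows that $Z+j\ne Z$ for $0\ne j\in\Z^p$, and so $Z\cap(Z+j)$ is finite.

Fix any $\delta>0$ and put $I'=I+(-\delta,\delta)$. By Step 1, $Z$ is a component of $\mathcal Z(I')$. Choose a polynomial $P_*$ which vanishes on all the other components but not identically on $Z$. Suppose that
\[
 \sum_{j\in\mathcal J(R,\delta)}(P_jP_*c)(k-j)=0\quad\text{for all }k,
\]
where now each $P_j$ is a polynomial of degree at most $R$ in the single variable $k\cdot\omega$. Fix $j_0\in\mathcal J(R,\delta)$ and evaluate this relation at $k+j_0$, with $k\in S_0$. A term with $j\ne j_0$ vanishes unless $k+j_0-j\in Z$, which happens only for finitely many such $k$. Also $P_*(k)c(k)\ne0$ for all but finitely many $k\in S_0$. So $P_{j_0}$ vanishes at infinitely many values of $k\cdot\omega$, and $P_{j_0}=0$.

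From (\ref{bernstein}) and (\ref{weyl}) we conclude that $C'\delta R^p\le C(R+\deg P_*)^p$ for all large $R$. Letting $R\to\infty$ gives $\delta\le C/C'$. Since $\delta$ was arbitrary, this is a contradiction. \qed

\begin{thebibliography}{99}

\bibitem{Hawking} S. W. Hawking, \emph{Zeta function regularization of path integrals in curved spacetime}, Comm. Math. Phys. {\bf 55} (1977), 133--148.

\bibitem{Seeley} R. T. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. {\bf 10} (1967), 288--307.

\bibitem{BS} J. Br\"uning and R. Seeley, \emph{The resolvent expansion for second order regular singular operators}, J. Funct. Anal. {\bf 73} (1987), 369--429.

\bibitem{Mooers} E. Mooers, \emph{Heat kernel asymptotics on manifolds with conic singularities}, J. Anal. Math. {\bf 78} (1999), 1--36.

\bibitem{FPW} H. Falomir, P. A. G. Pisani and A. Wipf, \emph{Pole structure of the Hamiltonian $\zeta$-function for a singular potential}, J. Phys. A {\bf 35} (2002), 5427--5444.

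\bibitem{FMP} H. Falomir, M. A. Muschietti and P. A. G. Pisani, \emph{On the resolvent and spectral functions of a second order differential operator with a regular singularity}, J. Math. Phys. {\bf 45} (2004), 4560--4577; arXiv:math-ph/0404034.

\bibitem{KLP1} K. Kirsten, P. Loya and J. Park, \emph{The very unusual properties of the resolvent, heat kernel, and zeta function for the operator $-d^2/dr^2-1/(4r^2)$}, J. Math. Phys. {\bf 47} (2006), 043506.

\bibitem{KLP2} K. Kirsten, P. Loya and J. Park, \emph{Exotic expansions and pathological properties of $\zeta$-functions on conic manifolds}, J. Geom. Anal. {\bf 18} (2008), 835--888; arXiv:math/0511185.

\bibitem{FPS} G. Fucci, M. Piorkowski and J. Stanfill, \emph{The spectral $\zeta$-function for quasi-regular Sturm--Liouville operators}, arXiv:2409.06922.

\bibitem{FS} G. Fucci and J. Stanfill, \emph{The exotic structure of the spectral $\zeta$-function for the Schr\"odinger operator with P\"oschl--Teller potential}, arXiv:2411.17860.

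\bibitem{GKMstat} J. B. Gil, T. Krainer and G. A. Mendoza, \emph{Trace expansions for elliptic cone operators with stationary domains}, Trans. Amer. Math. Soc. {\bf 362} (2010), 6495--6522; arXiv:0811.3776.

\bibitem{GKMdyn} J. B. Gil, T. Krainer and G. A. Mendoza, \emph{Dynamics on Grassmannians and resolvents of cone operators}, Anal. PDE {\bf 4} (2011), 115--148; arXiv:0907.0023.

\bibitem{KS} P. Kurasov and P. Sarnak, \emph{Stable polynomials and crystalline measures}, J. Math. Phys. {\bf 61} (2020), 083501; arXiv:2004.05678.

\bibitem{Bernstein} I. N. Bernstein, \emph{The analytic continuation of generalized functions with respect to a parameter}, Funct. Anal. Appl. {\bf 6} (1972), 273--285.

\bibitem{Lesch} M. Lesch, \emph{Operators of Fuchs type, conical singularities, and asymptotic methods}, Teubner, Stuttgart, 1997.

\bibitem{GM} J. B. Gil and G. A. Mendoza, \emph{Adjoints of elliptic cone operators}, Amer. J. Math. {\bf 125} (2003), 357--408; arXiv:math/0108095.

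\bibitem{GKMrays} J. B. Gil, T. Krainer and G. A. Mendoza, \emph{On rays of minimal growth for elliptic cone operators}, Oper. Theory Adv. Appl. {\bf 172} (2007), 33--50; arXiv:math/0511727.

\bibitem{BDG} L. Bruneau, J. Derezi\'nski and V. Georgescu, \emph{Homogeneous Schr\"odinger operators on half-line}, Ann. Henri Poincar\'e {\bf 12} (2011), 547--590; arXiv:0911.5569.

\bibitem{AS} M. Abramowitz and I. A. Stegun, \emph{Handbook of Mathematical Functions}, Dover, New York, 1970.

\end{thebibliography}

\end{document}
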